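# Sharp Rates for Neural Estimation of f-Divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural estimator evaluates a statistical divergence by maximizing an empirical variational formula over a neural network. For the Kullback–Leibler divergence on $[0,1]^d$, Sreekumar and Goldfeld bounded the error with $k$ ReLU neurons and $n$ samples by $O(d^{1/2}k^{-1/2}+d^{3/2}n^{-1/2})$, under a spectral condition on the optimal potential. For the same estimator and distributions, we prove the bound $O\big(k^{-1-3/d}+\sqrt{\log(2d)/n}\big)$, with a constant independent of $d$. We give matching lower bounds in every fixed dimension and whenever $d\ge\sqrt n$, and we prove a central limit theorem. We also determine the minimax risk for all $n$ and $d$. It is parametric exactly when $\log d=O((\log n)^{2/3})$. A cosine network always attains it, whereas the ReLU estimator can lose a factor $(\log n)^{1/3}$ at every width. The results extend to the $\chi^2$ divergence and the squared Hellinger distance.

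## 1. Introduction

The discrepancy between two unknown distributions $\mu$ and $\nu$ can be measured by how well a trained discriminator tells them apart. For an $\mathsf f$-divergence this is expressed by the identity
$$\mathsf D(\mu,\nu)=\sup_g\ \mathbb E_\mu[g]-\mathbb E_\nu[h\circ g],\tag{1.1}$$
where the convex function $h$ depends on the divergence. Estimators built on (1.1) were studied by Nguyen et al. (2010), and their neural network (NN) versions are now common (Belghazi et al., 2018). This paper asks how many neurons and samples they need, and how the answer depends on the dimension.

### 1.1 Neural Estimation and Its Error

A neural estimator (NE) replaces the expectations in (1.1) by averages over $n$ samples and restricts $g$ to a NN with $k$ neurons. Sreekumar and Goldfeld (2022, Section 4) analyzed it when the maximizer in (1.1) has Klusowski–Barron coefficient at most $M$. For the Kullback–Leibler (KL) divergence, they bounded the expected absolute error by
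$$O_M\big(d^{1/2}k^{-1/2}+d^{3/2}n^{-1/2}\big).\tag{1.2}$$
If $M$ is unknown, their second term has an extra factor $(\log k)^7$. They proved similar bounds for the $\chi^2$ divergence and the squared Hellinger distance $\mathsf H^2$.

With $k=n$ and $d$ fixed, (1.2) is minimax optimal in $n$. It does not settle the dependence on $k$ or on $d$.

### 1.2 Contributions

We first replace (1.2), without further assumptions, by
$$O_M\Big(k^{-1-3/d}+\sqrt{\log(2d)/n}\Big).\tag{1.3}$$
In fixed dimension the NE equals a sample average up to a small remainder. This gives asymptotic normality and the exact leading constant of the risk. It also removes the logarithmic cost of not knowing $M$.

Next, we show that (1.3), capped at a constant, is the exact order of the worst-case error of the NE in every fixed dimension. It is also exact uniformly over $d\ge\sqrt n$. For fixed $d$, a width of order $n^{d/(2d+6)}$ is therefore necessary and sufficient for the parametric rate.

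Finally, we prove that for all $n$ and $d$ the minimax risk over all estimators is of order
$$\rho(n,d):=\min\left\{1,\ \frac1{\sqrt n}\left(1+\frac{(\log 2d)^{3/2}}{\log(2nd)}\right)\right\}.\tag{1.4}$$
A NE with $\lceil\sqrt n\rceil$ cosine neurons attains this rate. The ReLU estimator does not always attain it. When $\log d\asymp(\log n)^{2/3}$, its risk at the best width is of order $(\log n)^{1/3}\rho(n,d)$.

### 1.3 Related Work

Foss and Lamperski (2025) gave an algorithmic guarantee for a random-feature NE, with a width term of order $k^{-1/2}$. Bach (2026) studied a different, spectral estimator with learned features. His analysis has a width term of order $1/k$ and uses $k\gtrsim\sqrt n$. Parametric rates for smooth density ratios appear in Nguyen et al. (2010) and Holzmann and Meister (2026). Berrett and Samworth (2023) proved efficiency of nearest-neighbor estimators for smooth densities.

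The exponent $\frac12+\frac3{2d}$ for ReLU approximation is known, with constants depending on $d$ (Matoušek, 1996; Bach, 2017; Siegel and Xu, 2024; Siegel, 2025). Metric entropy shows that it is sharp for the ReLU variation space. That argument does not suffice for the smaller spectral class, where deep networks reach the exponent $\frac12+\frac2d$ (Ma and Yang, 2026). Our lower bound instead separates neurons by direction and bias. Wang (2026) uses a separation of this kind for Besov classes; see also Yang and Shi (2026) on approximation under coefficient constraints.

Several other tools are borrowed:

- The $\sqrt{\log(2d)/n}$ complexity of $\ell^1$-constrained networks is classical (Bartlett and Mendelson, 2002; Bach, 2017).
- We localize with the offset method of Liang et al. (2015).
- The sparse mixture behind (1.4) adapts those used for quadratic functionals (Collier et al., 2017).
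- The counterexample for ReLU networks uses low-degree threshold representations of parity near the middle of the Boolean cube (Aspnes et al., 1994; see also Alman and Williams, 2017).

To our knowledge, the exact orders of the risk of the NE and the rate (1.4) are new.

### 1.4 Organization

Section 2 fixes the setting. Section 3 contains the approximation and estimation tools, and Section 4 the main results. Section 5 lists what remains open. Proofs are in Appendix A.

## 2. Background and Definitions

### 2.1 Notation

Throughout, $\mathcal X=[0,1]^d$, $\phi(z)=z\vee0$, and
$$\gamma:=\sqrt{\log(2d)/n}.$$
We write $\eta g=\int g\,d\eta$, and $\|\cdot\|_{2,\eta}$ for the norm of $L^2(\eta)$. The empirical measures of independent samples $X^n\sim\mu^{\otimes n}$ and $Y^n\sim\nu^{\otimes n}$ are $\mu_n$ and $\nu_n$. On $\mathbb R^n$ we use $\langle u,v\rangle_n=n^{-1}\sum_iu_iv_i$, with norm $\|\cdot\|_n$ and orthogonal projections $\Pi_V$. The vector $\xi\in\mathbb R^n$ is standard Gaussian.

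Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, are positive and may change between occurrences. They depend only on their subscripts, and are universal if there are none.

### 2.2 Statistical Divergences

Let $\mu\ll\nu$ and $r=d\mu/d\nu$. Every result below holds for each of the following divergences.

| $\mathsf D$ | definition | $h(z)$ | potential $f$ |
|---|---|---|---|
| KL | $\mu\log r$ | $e^z-1$ | $\log r$ |
| $\chi^2$ | $\nu(r-1)^2$ | $z+z^2/4$ | $2(r-1)$ |
| $\mathsf H^2$ | $\nu(\sqrt r-1)^2$ | $z/(1-z)$, $z<1$ | $1-r^{-1/2}$ |

In each case $h'(0)=1$, $h'(f)=r$, and $\mathsf D=\mu f-\nu h(f)$.

### 2.3 Function Classes

The first two definitions are those of Sreekumar and Goldfeld (2022).

**Definition 1 (Distribution class)** The Klusowski–Barron coefficient $c^\star(f)$ of $f:\mathcal X\to\mathbb R$ is the infimum of
$$\int\|\omega\|_1^2\,|F|(d\omega)\ \vee\ |\tilde f(0)|\ \vee\ \|\nabla\tilde f(0)\|_1$$
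over real extensions $\tilde f(x)=\int e^{\mathrm i\omega\cdot x}F(d\omega)$ of $f$, where $F$ is a complex Borel measure. The class $\mathcal P_d(M)$ consists of the pairs $\mu\ll\nu$ on $\mathcal X$ whose potential has a version with $c^\star(f)\le M$, and which satisfy $\mathsf D\le M$ (for KL and $\chi^2$) or $r\le M$ (for $\mathsf H^2$).

To exclude trivial classes we assume $M>0$, and $M>1$ for $\mathsf H^2$. Nothing is assumed about $\nu$. Taylor's formula gives $\|f\|_\infty\le3M$, so $r\le C_M$ in all three cases.

**Definition 2 (ReLU networks)** The class $\mathcal G_k(a)$ consists of the functions
$$g(x)=b_0+w_0\cdot x+\sum_{i=1}^k\beta_i\phi(w_i\cdot x+b_i)$$
with $|b_0|\vee\|w_0\|_1\le a$, and with $\|w_i\|_1\vee|b_i|\le1$ and $|\beta_i|\le2a/k$ for $i\ge1$.

**Definition 3 (Cosine networks)** The class $\mathcal C_k(a)$ consists of the functions
$$g(x)=b_0+w_0\cdot x+\sum_{i=1}^k\beta_i\cos(\omega_i\cdot x+b_i)$$
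with $\sum_i|\beta_i|\|\omega_i\|_1^2\vee|g(0)|\vee\|\nabla g(0)\|_1\le a$.

Both classes are bounded by $6a$ on $\mathcal X$.

### 2.4 Minimax Estimation Risk

For a class $\mathcal G$ with radius parameter $a\ge M$, the NE is
$$\hat{\mathsf D}_{\mathcal G}:=\sup_{g\in\mathcal G}\ \mu_n\bar g-\nu_nh(\bar g).$$
Here $\bar g=g$ for KL and $\chi^2$. For $\mathsf H^2$ we set $\bar g=g\wedge(1-\frac1{2\sqrt a})$, which avoids the pole of $h$.

The worst-case risk of the ReLU estimator and the minimax risk are
$$\mathcal R(k,n,d):=\sup_{\mathcal P_d(M)}\mathbb E\big|\hat{\mathsf D}_{\mathcal G_k(M)}-\mathsf D\big|,\qquad \mathcal R^\star(n,d):=\inf_{\hat{\mathsf D}}\sup_{\mathcal P_d(M)}\mathbb E\big|\hat{\mathsf D}-\mathsf D\big|.$$
The infimum runs over all estimators based on $(X^n,Y^n)$.

## 3. Preliminary Technical Results

The objective in (1.1) is stationary at $f$, so using $g$ in place of $f$ costs only about $\|g-f\|_{2,\nu}^2$. We therefore need approximation in $L^2(\nu)$ for an arbitrary $\nu$, together with an estimation bound that uses this curvature.

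### 3.1 $L^2$ Function Approximation

**Theorem 1 (Approximation error bound)** Let $\eta$ be a probability measure on $\mathcal X$ and let $c^\star(f)\le M$. For all $k\ge1$,
$$\inf_{g\in\mathcal G_k(M)}\|f-g\|_{2,\eta}\lesssim M\,k^{-\frac12-\frac3{2d}}.$$

The constant is universal, and the approximant obeys the weight constraints of Definition 2. The proof places all neurons near one subspace, and then sparsifies a network while preserving its component in that subspace.

For the converse, define
$$\mathcal A(k,d):=\sup_{\mathcal P_d(M)}\ \inf_{g\in\mathcal G_k(M)}\|f-g\|_{2,\nu}^2.$$

**Proposition 1 (Approximation lower bounds)** The following hold:

(i) $\mathcal A(k,d)\gtrsim_{M,d}k^{-1-3/d}$ for all $k$ and $d$.

(ii) $\mathcal A(k,d)\gtrsim_Mk^{-1}$ if $d\ge C_Mk$.

(iii) $\mathcal A(k,d)\gtrsim_Mk^{-1}p^{-6}$ for every positive integer $p\le d$ with $C_Mkp^2<2^p$.

### 3.2 Linearization of the Estimator

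An oracle that knew $f$ would make the error
$$\mathsf L_n:=(\mu_n-\mu)f-(\nu_n-\nu)h(f).$$
Its variance is $\sigma^2/n$, where $\sigma^2:=\operatorname{Var}_\mu f+\operatorname{Var}_\nu h(f)\le C_M$. We compare the NE with this oracle through the following quantity.

**Definition 4 (Reduced Gaussian width)** Identify a function with its vector of values at $x_1,\dots,x_n$. For an integer $N\ge0$, set
$$\mathsf w_N(\mathcal G):=\sup_{x_1,\dots,x_n\in\mathcal X}\ \inf_{\dim V\le N}\ \mathbb E\sup_{g\in\mathcal G}\langle\xi,\Pi_{V^\perp}g\rangle_n,$$
where $V$ ranges over subspaces of $\mathbb R^n$.

**Theorem 2 (Linearization)** Let $(\mu,\nu)\in\mathcal P_d(M)$ and $a\ge M$. Let $\mathcal G$ be a nonempty class of continuous functions bounded by $6a$. For every $N\ge0$,
$$\mathbb E\big|\hat{\mathsf D}_{\mathcal G}-\mathsf D-\mathsf L_n\big|\le e^{C_Ma}\left(\inf_{g\in\mathcal G}\|g-f\|_{2,\nu}^2+\frac{N+1}n+\mathsf w_N(\mathcal G)\right).$$

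**Proposition 2 (Widths of NN classes)** For all integers $k,N,s\ge1$, the following hold:

(i) $\mathsf w_0(\mathcal G_k(a))\vee\mathsf w_0(\mathcal C_k(a))\lesssim a\gamma$.

(ii) $\mathsf w_{N+d+1}(\mathcal G_k(a))\lesssim aN^{-3/(2d)}\sqrt{(d+\log N)/n}$.

(iii) $\mathsf w_{(d+1)^s}(\mathcal C_k(a))\lesssim a\gamma/s$.

Part (iii) explains the form of (1.4). Projecting out polynomials of degree $s$ divides the width by $s$. Theorem 2 allows this at parametric cost as long as $(d+1)^s\le\sqrt n$.

## 4. Neural Estimation of f-Divergences

### 4.1 Error Bounds and Limit Distribution

**Theorem 3 (Neural estimation error)** For all $k,n,d\ge1$,
$$\mathcal R(k,n,d)\lesssim_M\ 1\wedge\left(k^{-1-3/d}+\sqrt{\frac{\log(2d)}n}\right).\tag{4.1}$$
Moreover, for every $a\ge M$,
$$\sup_{\mathcal P_d(M)}\mathbb E\big|\hat{\mathsf D}_{\mathcal G_k(a)}-\mathsf D-\mathsf L_n\big|\le e^{C_Ma}\Big(k^{-1-3/d}+\sqrt{\log(2nd)}\;n^{-\frac{d+3}{2d+3}}\Big).\tag{4.2}$$

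Since $\frac{d+3}{2d+3}>\frac12$, the oracle term dominates in fixed dimension once $k$ is large enough.

**Corollary 1 (Limit law and exact constant)** Fix $d$ and $M$. Suppose that either $a=M$ and $k/n^{d/(2d+6)}\to\infty$, or $a=\log\log n$ and $k\ge\sqrt n$. Then, for every pair in $\mathcal P_d(M)$,
$$\sqrt n\,\big(\hat{\mathsf D}_{\mathcal G_k(a)}-\mathsf D\big)\Rightarrow\mathcal N(0,\sigma^2),\qquad\sqrt n\,\mathbb E\big|\hat{\mathsf D}_{\mathcal G_k(a)}-\mathsf D\big|\to\sqrt{2/\pi}\,\sigma.$$
The second limit is uniform over the class.

The second choice of $(a,k)$ does not use $M$. The NE thus adapts to an unknown $M$ with no loss in the rate or in the leading constant.

**Remark 1 (Donsker–Varadhan estimator)** For KL, let $\check{\mathsf D}=\sup_{g\in\mathcal G_k(a)}\mu_ng-\log\nu_ne^g$. Since $\log t\le t-1$ and $g-\log\nu_ne^g\in\mathcal G_k(7a)$,
$$\hat{\mathsf D}_{\mathcal G_k(a)}\le\check{\mathsf D}\le\hat{\mathsf D}_{\mathcal G_k(7a)}.$$
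The proof of (4.1) works for any fixed radius at least $M$. Hence Theorem 3 and Corollary 1 also hold for $\check{\mathsf D}$.

**Remark 2 (Hellinger truncation)** Sreekumar and Goldfeld truncate at $1-M^{-1/2}$, slightly below our level. The bound (4.1) holds for their choice as well; see the end of Appendix A.2.3.

### 4.2 Minimax Risk in All Dimensions

**Theorem 4 (Minimax rate)** For all $n,d\ge1$,
$$\mathcal R^\star(n,d)\asymp_M\rho(n,d).$$
The NE $\hat{\mathsf D}_{\mathcal C_k(M)}$ attains this rate for every $k\ge\sqrt n$. The lower bound holds even if $\nu$ is known to be uniform on $\mathcal X$.

As $n\to\infty$, the parametric rate is therefore attainable if and only if $\log d=O((\log n)^{2/3})$. Taking $d=n$ shows that no estimator has a bound $C(d)n^{-1/2}$, valid for all $n$, with $C(d)=o(\sqrt{\log d})$.

### 4.3 Exact Risk of the ReLU Estimator

**Theorem 5 (Sharpness of Theorem 3)** The following hold:

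(i) For all $k,n,d$, we have $\mathcal R(k,n,d)\asymp_{M,d}k^{-1-3/d}+n^{-1/2}$.

(ii) If $d\ge\sqrt n$, then $\mathcal R(k,n,d)\asymp_M1\wedge(k^{-1}+\gamma)$ for all $k$.

(iii) There is a universal $C$ such that, if $n\ge3$ and $\log d\ge C\sqrt{\log n}\,\log\log n$, then $\mathcal R(k,n,d)\gtrsim_M1\wedge\gamma$ for all $k$. This is the exact order when $k\ge\sqrt n$.

Part (iii) comes from an example with $\mu=\nu$. In it, every network wide enough to have small worst-case bias overfits by an amount of order $\gamma$.

**Remark 3 (Cost of the ReLU class)** For $k\ge\sqrt n$, Theorems 3 and 4 give
$$\frac{\mathcal R(k,n,d)}{\mathcal R^\star(n,d)}\lesssim_M\min\left\{\sqrt{\log 2d},\ \frac{\log(2nd)}{\log2d}\right\}\lesssim(\log2n)^{1/3}.$$
By Theorem 5(iii), the ratio is at least of this order, at every width, when $\log d\asymp(\log n)^{2/3}$. So the minimax optimality of the ReLU estimator in fixed dimension does not hold uniformly in $d$.

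## 5. Concluding Remarks

We determined the minimax risk over the Klusowski–Barron class for all sample sizes and dimensions. We also found the exact order of the risk of the ReLU estimator in the three regimes of Theorem 5.

We do not have a single formula for $\mathcal R(k,n,d)$ that is sharp uniformly in all three parameters. For $k\ge\sqrt n$, (4.2) gives the order $n^{-1/2}$ when $d\le\log n/\log\log n$. Between this range and that of Theorem 5(iii), we only know that the risk lies between the orders $\rho(n,d)$ and $\gamma$. Our results assume exact maximization of the empirical objective. They do not cover sigmoid networks, total variation, or unbounded supports.

## Appendix A. Proofs

### A.1 Auxiliary Results

Let $\Theta=\{(w,b):\|w\|_1=1,\ |b|\le1\}$, and write $\tilde x=(x,1)$ and $\phi_\theta(x)=\phi(\theta\cdot\tilde x)$. Let $\mathcal V(a)$ be the uniform closure of the finite sums $b_0+w_0\cdot x+\sum_i\beta_i\phi_{\theta_i}$ with $\theta_i\in\Theta$ and $|b_0|\vee\|w_0\|_1\vee\sum_i|\beta_i|\le a$.

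**Lemma 1 (Inclusions)**

(i) If $c^\star(f)\le a$, then $f\in\mathcal V(a)$. Also, $\mathcal C_k(a)\subset\mathcal V(a)$ and $\mathcal G_k(a)\subset\mathcal V(3a)$.

(ii) A ReLU network with at most $k/2$ neurons, $\|w_i\|_1\vee|b_i|\le1$ for $i\ge1$, and $|b_0|\vee\|w_0\|_1\vee\sum_i|\beta_i|\le a$ belongs to $\mathcal G_k(a)$.

*Proof.* (i) We use the representation of Klusowski and Barron (2018). For $\omega\ne0$, the variable $z=\omega\cdot x/\|\omega\|_1$ ranges over an interval $[-\alpha,1-\alpha]$ with $0\le\alpha\le1$. On this interval, any $u\in C^2$ satisfies
$$u(z)=u(0)+u'(0)z+\int_0^{1-\alpha}u''(t)\phi(z-t)\,dt+\int_0^\alpha u''(-t)\phi(-z-t)\,dt.$$
Thus $\cos(\omega\cdot x+b)$, less its tangent at $0$, is a signed mixture of the $\phi_\theta$ with mass at most $\|\omega\|_1^2$. This gives $\mathcal C_k(a)\subset\mathcal V(a)$.

Write $\tilde f=\int\cos(\omega\cdot x+b(\omega))|F|(d\omega)$, where $b(\omega)$ is the phase of $F$. Integrating the mixture shows that $\frac a{a+\epsilon}f\in\mathcal V(a)$ for every $\epsilon>0$, so $f\in\mathcal V(a)$.

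Finally, a neuron of $\mathcal G_k(a)$ is affine on $\mathcal X$ if $|b|\ge\|w\|_1$. Otherwise it equals $\|w\|_1\phi_\theta$ for some $\theta\in\Theta$. This gives the last inclusion.

(ii) Split neuron $i$ into $\lceil k|\beta_i|/(2a)\rceil$ equal copies. There are at most $k/2+k/2$ copies in total. ∎

We will often use the following bound. If $\psi$ is $L$-Lipschitz and $\psi(0)=0$, the Sudakov–Fernique inequality gives
$$\mathbb E\sup_{\|w\|_1\vee|b|\le1}\big|\langle\xi,\psi(w\cdot x+b)\rangle_n\big|\le4L\,\mathbb E\max_{l\le d+1}|\langle\xi,\tilde x_l\rangle_n|\lesssim L\gamma.\tag{A.1}$$

The next proof adapts Siegel (2025, Lemma 1), which follows Matoušek (1996). Cauchy projections, familiar from $\ell^1$ sketching (Indyk, 2006), remove the dependence of the constant on $d$.

**Lemma 2 (A subspace close to all neurons)** For every probability measure $\eta$ on $\mathcal X$ and every $N\ge1$, there is a subspace $V\subset L^2(\eta)$ with $\dim V\le N$ and
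$$\sup_{\theta\in\Theta}\operatorname{dist}(\phi_\theta,V)\lesssim N^{-3/(2d)}.$$

*Proof.* Let $A_\theta=\{(z,t)\in\mathbb R^{d+1}\times\mathbb R:\theta\cdot z>t\}$. The set $\Theta$ is covered by $2^d$ affine spaces of dimension $d$. Positivity sets of a $d$-dimensional affine space of functions have VC dimension at most $d$ (Wenocur and Dudley, 1981). By Haussler (1995, Corollary 1), for $0<\epsilon\le1$ such a class has an $\epsilon$-net of size at most $e(d+1)(2e/\epsilon)^d$ for the distance $\pi(A\triangle A')$, whatever the probability measure $\pi$.

Let $\pi$ be the average of the laws of $(\tilde X,0)$ and $(Z,T)$. Here $X\sim\eta$, the coordinates of $Z$ are independent standard Cauchy variables, and $T$ is independent and uniform on $[-10,10]$.

Put $\delta=\|\theta-\theta'\|_1\le4$. By stability of the Cauchy law,
$$\mathbb P\big(|(\theta-\theta')\cdot Z|\ge\delta\big)\ge\tfrac12,\qquad\mathbb P\big(|\theta\cdot Z|>6\big)\le\tfrac14.$$
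Hence $T$ separates $\theta\cdot Z$ from $\theta'\cdot Z$ with probability at least $\delta/80$. It follows that $\pi(A_\theta\triangle A_{\theta'})\le\epsilon$ implies
$$\|\theta-\theta'\|_1\le160\epsilon,\qquad\eta\big(\mathbb 1\{\theta\cdot\tilde x>0\}\ne\mathbb 1\{\theta'\cdot\tilde x>0\}\big)\le2\epsilon.$$

The function $\phi_\theta-(\theta\cdot\tilde x)\mathbb 1\{\theta'\cdot\tilde x>0\}$ vanishes off this last event. On it, the function is bounded by $\|\theta-\theta'\|_1$. Its $L^2(\eta)$ norm is therefore $\lesssim\epsilon^{3/2}$.

Let $V$ be spanned by the functions $\tilde x_l\mathbb 1\{\theta'\cdot\tilde x>0\}$, with $l\le d+1$ and $\theta'$ in the union of the $2^d$ nets. Then $\dim V\le(C_0/\epsilon)^d$ for a universal $C_0$. Choose $\epsilon=C_0N^{-1/d}$. If this exceeds $1$, then $V=\{0\}$ suffices. ∎

For a real trigonometric polynomial $q=\sum c_\omega e^{\mathrm i\omega\cdot x}$, set $\|q\|_*=\sum|c_\omega|(1+\|\omega\|_1)^2$.

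**Lemma 3 (Admissible perturbations)** There is $\epsilon_M\in(0,1/8]$ such that the following hold for every $\nu$ and every $q$ with $\|q\|_*\le\epsilon_M$:

(i) If $\nu q=0$, then $((1+q)\nu,\nu)\in\mathcal P_d(M)$, and this pair has $\mathsf D\asymp\nu q^2$.

(ii) For some constant $c_q$, the function $q+c_q$ is the potential of a pair $(\mu,\nu)\in\mathcal P_d(M)$.

*Proof.* The norm $\|\cdot\|_*$ is submultiplicative, and it dominates $c^\star$ and the sup-norm.

In (i), the potential is a power series in $q$ with no constant term and coefficients bounded by $2$. Hence $c^\star(f)\le4\epsilon_M$. Taylor's formula gives $\mathsf D\asymp\nu q^2$.

In (ii), the intermediate value theorem gives $|c_q|\le\epsilon_M$ with $\nu h'(q+c_q)=1$. Take $r=h'(q+c_q)$.

In both cases $r=1+O(\epsilon_M)$, so all the constraints of Definition 1 hold once $\epsilon_M$ is small. ∎

### A.2 Proofs for Section 3

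#### A.2.1 Proof of Theorem 1

By Lemma 1(i), we may assume that $f=b_0+w_0\cdot x+M\sum_i\lambda_i\psi_i$. Here $|b_0|\vee\|w_0\|_1\le M$, $\lambda$ is a finite probability vector, and each $\psi_i$ is $0$ or $\pm\phi_\theta$. If $k<8$, the affine part is a sufficient approximation.

Otherwise let $N=\lfloor k/8\rfloor$. By Lemma 2, $\psi_i=v_i+u_i$ with $v_i\in V$ and $\|u_i\|_{2,\eta}\le\delta\lesssim N^{-3/(2d)}$. We sparsify $\lambda$ by iterated randomized rounding, in the manner of Bansal (2019).

Start from $\lambda'=\lambda$, and let $I=\{i:N\lambda_i'\notin\mathbb Z\}$. Suppose that $|I|\ge2(N+1)$. The vectors $y\in\mathbb R^I$ with $\sum y_i=0$ and $\sum y_iv_i=0$ form a space of dimension at least $|I|/2$. The quadratic form $\|\sum y_iu_i\|_{2,\eta}^2$ has trace at most $|I|\delta^2$ on $\mathbb R^I$. So it is at most $2\delta^2$ at some Euclidean unit vector $y$ of that space.

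Replace $\lambda'$ by $\lambda'+\tau y$, where $\tau$ has mean zero and takes two values. These are the first positive and the first negative time at which a coordinate in $I$ reaches $N^{-1}\mathbb Z$. Repeat until $|I|\le2N+1$.

Each step shrinks $I$, so the process ends. The final $\lambda'$ is a probability vector with at most $N+(2N+1)\le k/2$ nonzero entries. Each $\lambda_i'$ has mean $\lambda_i$ and stays in an interval of length $1/N$ within $[0,\infty)$. Hence $\operatorname{Var}\lambda_i'\le\lambda_i/N$.

By orthogonality of martingale increments,
$$\mathbb E\Big\|\sum_i(\lambda_i'-\lambda_i)\psi_i\Big\|_{2,\eta}^2\le2\delta^2\sum_i\operatorname{Var}\lambda_i'\le\frac{2\delta^2}N\lesssim k^{-1-3/d}.$$
Some realization satisfies this bound, and Lemma 1(ii) places the resulting network in $\mathcal G_k(M)$. ∎

#### A.2.2 Proof of Proposition 1

In each part we specify $q$ and take the potential $f=q+c_q$ from Lemma 3(ii). Inner products and norms are those of $L^2(\nu)$.

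**Part (i).** Let $\nu$ be uniform, and move the origin to the center of the cube. Let $L\ge1$ and $R\ge16\pi L$, both to be chosen. Take a maximal family of Euclidean unit vectors $v_1,\dots,v_N$ whose lines make pairwise angles of at least $2L/R$. Then $N\asymp_d(R/L)^{d-1}$.

Let $\alpha_j(v)\in[0,\pi/2]$ be the angle between the lines of $v$ and $v_j$. For $\alpha\ge L/R$, volume comparison shows that at most $C_d(\alpha R/L)^{d-1}$ indices have $\alpha_j(v)\le\alpha$. Summing over dyadic ranges gives
$$\sum_{j:\,\alpha_j(v)\ge L/R}\big(R\sin\alpha_j(v)\big)^{-d}\lesssim_dL^{-d}.\tag{A.2}$$

Put $\epsilon=\epsilon_M/(4d)$ and
$$q(x)=\frac\epsilon{NR^2}\sum_{j=1}^N\cos(Rv_j\cdot x),$$
so that $\|q\|_*\le\epsilon_M$. Fix $g\in\mathcal G_k(M)$. Up to an affine function, $g$ is a combination of at most $k$ neurons $\phi(v\cdot x-b)$ with $\|v\|_2=1$ and total weight at most $2M$. We construct a test function that detects $q$ but nearly annihilates $g$.

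*The test function.* Let $P_j$ be the projection onto $v_j^\perp$, and let $Q=\lfloor R/(8\pi)\rfloor$. The cylinders
$$T_{j,l}=\{x:\ 2\pi l\le Rv_j\cdot x\le2\pi(l+1),\ \|P_jx\|_2\le1/4\},\qquad0\le l<Q,$$
lie in the ball of radius $1/2$, and hence in the cube.

Call a neuron *near* $j$ if $\alpha_j(v)<L/R$. Each neuron is near at most one $j$. In that case $Rv_j\cdot x$ varies by at most $L$ on the part of its hyperplane $\{v\cdot x=b\}$ inside the ball. The hyperplane thus meets at most $3L$ of the cylinders $T_{j,l}$, and we discard these. At least half of all cylinders remain, provided that
$$6Lk\le NQ.\tag{A.3}$$

Fix $U\in C_c^\infty(0,2\pi)$ with $\int U^{(d+2)}(t)\cos t\,dt=1$. Fix a smooth radial $\chi$ on $\mathbb R^{d-1}$ with integral $1$, supported in the ball of radius $1/4$. For $d=1$, take $\chi=1$. Define
$$\Psi_j(t)=\sum_{l:\,T_{j,l}\text{ remains}}U(t-2\pi l),\qquad\psi_j(x)=\Psi_j^{(d+2)}(Rv_j\cdot x)\chi(P_jx),\qquad\psi=\sum_j\psi_j.$$

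*Pairing with $g$.* Integration along $v_j$ shows that $\psi_j$ annihilates every function that is affine on each remaining $T_{j,l}$. This includes the neurons near $j$.

For any other neuron, two integrations by parts along $v_j$ give
$$\langle\psi_j,\phi(v\cdot x-b)\rangle=\frac{(v\cdot v_j)^2}{R^2}\int_{v\cdot x=b}\Psi_j^{(d)}(Rv_j\cdot x)\chi(P_jx)\,dS.$$
Choose a unit vector $e\perp v$ with $e\cdot v_j=\sin\alpha_j(v)$, and integrate by parts $d$ times along $e$. The derivatives fall on the cutoff, and $\Psi_j$ is bounded. So the display is at most $C_dR^{-2}(R\sin\alpha_j(v))^{-d}$ in absolute value. By (A.2),
$$|\langle\psi,g\rangle|\lesssim_dMR^{-2}L^{-d}.$$

*Pairing with $f$.* For $i\ne j$, integrate by parts $d$ times in the same way along a direction orthogonal to $v_i$. Functions of $v_i\cdot x$ are constant in that direction, so
$$|\langle\psi_j,\cos(Rv_i\cdot x)\rangle|+|\langle\psi_j,\psi_i\rangle|\lesssim_d\big(R\sin\alpha_j(v_i)\big)^{-d}.$$
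On the diagonal, $\|\psi_j\|\lesssim_d1$, and each remaining $T_{j,l}$ contributes $1/R$ to $\langle\psi_j,\cos(Rv_j\cdot x)\rangle$. Using (A.2) again, we obtain $\|\psi\|^2\lesssim_dN$ and
$$\langle\psi,f-g\rangle\ge R^{-2}\big(c\epsilon-C_d(\epsilon+M)L^{-d}\big).$$

Choose $L=L(M,d)$ so that the bracket is at least $c\epsilon/2$. Then choose $R=C_{M,d}k^{1/d}$ so that (A.3) holds. The Cauchy–Schwarz inequality gives
$$\|f-g\|^2\gtrsim_{M,d}R^{-4}/N\asymp_{M,d}k^{-1-3/d}.$$

**Part (ii).** Let $\nu$ be uniform on $[0,1]^d$. Put $\epsilon=\epsilon_M/64$, $\delta=1\wedge(\epsilon/(16M))^2$ and $N=\lceil2k/\delta\rceil$. The hypothesis ensures that $N\le d$. Take $q=\frac\epsilon N\sum_{i\le N}\cos(2\pi x_i)$.

A log-concave density on $\mathbb R$ is bounded by the reciprocal of its standard deviation. So for $w\ne0$, the density of $w\cdot x$ is at most $\sqrt{12}/\|w\|_2$. The function $(1-\cos2\pi t)/(4\pi^2)$ has second derivative $\cos2\pi t$, and it vanishes with its first derivative at $0$ and $1$. Two integrations by parts therefore give
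$$|\langle\cos(2\pi x_i),\phi(w\cdot x+b)\rangle|\le w_i^2/\|w\|_2,$$
where $w_i$ now denotes the $i$th coordinate of $w$.

Given $g\in\mathcal G_k(M)$, let $I$ be the set of $i\le N$ at which all $k$ neurons have $|w_i|\le\delta$. Then $|I|\ge N-k/\delta\ge N/2$. The function $\psi=\sum_{i\in I}\cos(2\pi x_i)$ annihilates affine functions. Its inner product with each neuron is at most $(\sum_{i\in I}w_i^2)^{1/2}\le\sqrt\delta$ in absolute value. Hence
$$\langle\psi,f-g\rangle\ge\epsilon/4-2M\sqrt\delta\ge\epsilon/8.$$
Since $\|\psi\|^2\le N\lesssim_Mk$, the claim follows.

**Part (iii).** Under $\nu$, let the first $p$ coordinates be independent and uniform, and let the others be zero. Let $N=C_Mkp^2<2^p$, where $C_M$ is a large integer. Choose distinct nonempty sets $S_1,\dots,S_N\subset\{1,\dots,p\}$. For $\tau\in\{\pm1\}^N$, put
$$q_\tau=\frac{\epsilon_M}{64p^2N}\sum_l\tau_l\cos\Big(2\pi\sum_{i\in S_l}x_i\Big).$$

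The Varshamov–Gilbert bound provides at least $e^{N/8}$ sign vectors at pairwise Hamming distance greater than $N/4$. The cosines are orthogonal to each other and to constants. So the corresponding potentials are $\Delta$-separated, with $\Delta\asymp_Mp^{-2}N^{-1/2}$.

On the support of $\nu$, a network has $O(kp)$ parameters. Discretizing them gives a $\Delta/4$-net of $\mathcal G_k(M)$ whose log-cardinality is $\lesssim_Mkp\log(2/\Delta)\lesssim_Mkp^2$. The last bound uses only $N<2^p$, so it is less than $N/8$ when $C_M$ is large. Some potential is then at distance at least $\Delta/4$ from $\mathcal G_k(M)$. ∎

#### A.2.3 Proof of Theorem 2

In this proof $\Lambda\ge1$ denotes a quantity bounded by $e^{C_Ma}$, which may grow from line to line. Let $\mathsf J(g)=\mu\bar g-\nu h(\bar g)$. Since $r=h'(f)$,
$$\mathsf D-\mathsf J(g)=\nu\big[h(\bar g)-h(f)-h'(f)(\bar g-f)\big].$$
On the relevant range, $\Lambda^{-1}\le h''\le\Lambda$ and $|h'|\le\Lambda$.

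For $\mathsf H^2$, put $t=1/(2\sqrt a)$. Then $f\le1-2t$ almost everywhere and $|g-f|\le9a$. It follows that $\frac t{9a}|g-f|\le|\bar g-f|\le|g-f|$. Using also $r\le C_M$, we obtain in all three cases
$$\kappa\,(\mu+\nu)(g-f)^2\le\mathsf D-\mathsf J(g)\le\Lambda\|g-f\|_{2,\nu}^2,\tag{A.4}$$
for some $\kappa\in[\Lambda^{-1},1]$.

Define
$$Z(g)=(\mu_n-\mu)(\bar g-f)-(\nu_n-\nu)\big(h(\bar g)-h(f)\big).$$
Then
$$R:=\hat{\mathsf D}_{\mathcal G}-\mathsf D-\mathsf L_n=\sup_{g\in\mathcal G}\big[Z(g)-(\mathsf D-\mathsf J(g))\big].\tag{A.5}$$
We bound both terms of $\mathbb E|R|=\mathbb ER+2\mathbb ER_-$.

Fix $g$ and put $\delta=\|g-f\|_{2,\nu}$. A variance bound gives $\mathbb E|Z(g)|\le\Lambda\delta/\sqrt n$. By (A.4) and (A.5), $\mathbb ER_-\le\Lambda(\delta^2+1/n)$.

Next, (A.4) bounds $\mathbb ER$ by the sum over $P\in\{\mu,\nu\}$ of
$$E_P=\mathbb E\sup_{u\in\mathcal G-f}\big[(P_n-P)\psi_P(\cdot,u)-\kappa Pu^2\big],$$
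where $\psi_P(x,\cdot)$ is $\Lambda$-Lipschitz on the relevant range. Set $\tilde\psi(x,u)=\psi_P(x,u)+\kappa u^2/2$, which is also $\Lambda$-Lipschitz there. The bracket equals
$$(P_n-P)\tilde\psi(\cdot,u)-\tfrac\kappa2(P_n+P)u^2.$$

By Jensen's inequality, we may replace $P$ by an independent copy $P_n'$ of $P_n$. The quadratic term is unchanged when corresponding points of the two samples are exchanged. Symmetrization with random signs $\varepsilon_i$ therefore gives
$$E_P\le2\,\mathbb E\sup_u\big[\langle\varepsilon,\tilde\psi(\cdot,u)\rangle_n-\tfrac\kappa2\|u\|_n^2\big].$$

We use the contraction inequality in the form of Meir and Zhang (2003). For $\Lambda$-Lipschitz functions $\psi_i$ and any bounded functional $c$, it states that
$$\mathbb E\sup_u\Big[c(u)+\sum_i\varepsilon_i\psi_i(u_i)\Big]\le\mathbb E\sup_u\Big[c(u)+\Lambda\sum_i\varepsilon_iu_i\Big].$$
Apply it conditionally on the sample. Then use $\varepsilon_i=\sqrt{\pi/2}\,\mathbb E[\xi_i\mid\operatorname{sign}\xi_i]$ and Jensen's inequality to get
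$$E_P\le2\,\mathbb E\sup_u\big[\Lambda\langle\xi,u\rangle_n-\tfrac\kappa2\|u\|_n^2\big].$$

For any subspace $V\subset\mathbb R^n$ and $u=g-f$, completing the square bounds the last bracket by
$$\frac{\Lambda^2}{2\kappa}\|\Pi_V\xi\|_n^2+\Lambda\langle\xi,\Pi_{V^\perp}g\rangle_n-\Lambda\langle\xi,\Pi_{V^\perp}f\rangle_n.$$
The last term has mean zero, and $\mathbb E\|\Pi_V\xi\|_n^2=\dim V/n$. Optimizing over $V$ given the sample yields $\mathbb ER\le\Lambda(N/n+\mathsf w_N(\mathcal G))$. This proves the theorem. ∎

The same argument with $\kappa=0$ and no projection gives
$$\mathbb E\sup_{g\in\mathcal G}Z(g)\le\Lambda\,\mathsf w_0(\mathcal G).\tag{A.6}$$
Since $R\le\sup_gZ(g)$, the case $N=0$ of Theorem 2 does not need the lower bound in (A.4). It needs only that the truncation level be at least $f$ and bounded away from $1$. This proves Remark 2.

#### A.2.4 Proof of Proposition 2

Part (i) follows from Lemma 1(i) and (A.1).

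For (ii), apply Lemma 2 to the empirical measure of $x_1,\dots,x_n$, and add the affine functions to $V$. By Lemma 1(i), it suffices to bound $3a\,\mathbb E\sup_\theta|\langle\xi,\Pi_{V^\perp}\phi_\theta\rangle_n|$.

The vectors $\Pi_{V^\perp}\phi_\theta$ have norm at most $\delta=CN^{-3/(2d)}$. They are $1$-Lipschitz in $\theta$ for the $\ell^1$ norm, so their $\epsilon$-covering number is at most $(1+4/\epsilon)^{d+1}$. By Dudley's entropy bound, the expectation is at most a constant times
$$\frac1{\sqrt n}\int_0^\delta\sqrt{(d+1)\log(2+4/\epsilon)}\,d\epsilon\lesssim\delta\sqrt{\frac{d+\log N}n}.$$

For (iii), let $V$ consist of the polynomials of degree at most $s$, so that $\dim V\le(d+1)^s$. Put $R=s/6$. Modulo complex polynomials of degree at most $s$, the function $e^{\mathrm i\omega\cdot x}/\|\omega\|_1^2$ equals
$$e_\omega(x)=\begin{cases}\|\omega\|_1^{-2}\sum_{j>s}(\mathrm i\omega\cdot x)^j/j!,&0<\|\omega\|_1\le R,\\[2pt] \|\omega\|_1^{-2}\,(e^{\mathrm i\omega\cdot x}-1),&\|\omega\|_1>R.\end{cases}$$
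Since $\Pi_V\xi$ is centered and independent of $\Pi_{V^\perp}\xi$, Jensen's inequality gives
$$\mathbb E\sup_{g\in\mathcal C_k(a)}\langle\xi,\Pi_{V^\perp}g\rangle_n\le a\,\mathbb E\sup_\omega|\langle\Pi_{V^\perp}\xi,e_\omega\rangle_n|\le a\,\mathbb E\sup_\omega|\langle\xi,e_\omega\rangle_n|.$$

The map $z\mapsto z^j$ is $j$-Lipschitz on $[-1,1]$. By (A.1), the frequencies with $\|\omega\|_1\le R$ contribute at most a constant times
$$\gamma\sum_{j>s}\frac{R^{j-2}}{(j-1)!}\le\frac\gamma R\sum_{l\ge s}\Big(\frac{eR}l\Big)^l\le\frac\gamma R.$$
For $j\ge0$, the shell $2^jR<\|\omega\|_1\le2^{j+1}R$ contributes $\lesssim(2^jR)^{-2}\,2^{j+1}R\,\gamma$. This follows by applying (A.1) to the real and imaginary parts. The sum over $j$ is $\lesssim\gamma/R$. ∎

### A.3 Proofs for Section 4

#### A.3.1 Proof of Theorem 3 and Corollary 1

Combine Theorem 1, Theorem 2 with $N=0$, Proposition 2(i), and $\mathbb E|\mathsf L_n|\le\sigma/\sqrt n$. Since the NE and $\mathsf D$ are both bounded by $C_M$, this gives (4.1).

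If $d>\log n$, then $n^{-(d+3)/(2d+3)}\asymp n^{-1/2}$, so $N=0$ also gives (4.2). If $d\le\log n$, use Proposition 2(ii) with $N=\lceil n^{d/(2d+3)}\rceil$. Then $d\lesssim N$, and
$$\frac{N+d+2}n+N^{-\frac3{2d}}\sqrt{\frac{d+\log N}n}\lesssim\sqrt{\log n}\;n^{-\frac{d+3}{2d+3}}.$$
This proves (4.2).

Under either hypothesis of Corollary 1, $e^{C_Ma}$ is at most polylogarithmic in $n$, and the right side of (4.2) is $o(n^{-1/2})$. Also, $\mathsf L_n$ is an average of i.i.d. centered variables bounded by $C_M$. The $L^1$ Berry–Esseen theorem bounds the $1$-Wasserstein distance between $\sqrt n\,\mathsf L_n$ and $\mathcal N(0,\sigma^2)$ by $C_M/\sqrt n$. Both limits follow. ∎

#### A.3.2 Proof of Theorem 4

**Upper bound.** Consider $\cos(\omega\cdot x+b)$ less its tangent at $0$, divided by $\|\omega\|_1^2$. This function is bounded by $1/2$ on $\mathcal X$. Up to an arbitrarily small error, $f$ is its own tangent plus a mixture of such functions with mass at most $M$. Sampling $k$ of them independently gives
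$$\inf_{g\in\mathcal C_k(M)}\|f-g\|_{2,\nu}^2\le M^2/k\le M^2/\sqrt n.$$

If $n\ge(d+1)^2$, take
$$s=\left\lfloor\frac{\log n}{2\log(d+1)}\right\rfloor\asymp\frac{\log(2nd)}{\log2d}.$$
Then $(d+1)^s\le\sqrt n$. Theorem 2 and Proposition 2(iii) bound the risk by $C_M(n^{-1/2}+\gamma/s)$.

If $n<(d+1)^2$, then $\log(2nd)\asymp\log2d$, and Proposition 2(i) gives the bound $C_M\gamma$. The risk is also at most $C_M$. In all cases it is $\lesssim_M\rho(n,d)$.

**Lower bound.** Let $\nu$ be uniform. We use Le Cam's method in the following form. Suppose that $\mathsf D(\mu,\nu)$ differs from $\mathsf D(\mu_0,\nu)$ by at least $\Delta$ for every $\mu$ in the support of a prior, and that all these pairs lie in $\mathcal P_d(M)$. If $\chi^2(\mathbb E\mu^{\otimes n}\|\mu_0^{\otimes n})\le1$, then $\mathcal R^\star\ge\Delta/8$.

*The parametric term.* Let $q=\frac{\epsilon_M}{64}\cos(2\pi x_1)$. Compare $\mu_0=(1+q)\nu$ with $\mu=(1+(1-n^{-1/2})q)\nu$. The $\chi^2$ divergence between their $n$-fold products is at most $e^{2\|q\|_\infty^2}-1\le1$. By convexity, $\mathsf D(\mu,\nu)\le(1-n^{-1/2})\mathsf D(\mu_0,\nu)$. Lemma 3(i) now gives $\mathcal R^\star\gtrsim_Mn^{-1/2}$.

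This suffices if $d$ is below a universal constant. For larger $d$, put
$$s=\left\lceil\frac{2\log(4n)}{\log d}\right\rceil\asymp\frac{\log(2nd)}{\log2d},\qquad m=s^2,\qquad\ell=\lceil\sqrt d\rceil.$$
It remains to show that $\mathcal R^\star\gtrsim_M1\wedge(\gamma/s)$. We may assume $m\le\log d$, since otherwise $\gamma/s\lesssim n^{-1/2}$.

*Building blocks.* Since $(s+m)\ell\le d$, we can select disjoint arrays of coordinates $(y_{i,u})_{i\le s,\,u\le\ell}$ and $(z_{i,u})_{i\le m,\,u\le\ell}$. Write $[\ell]=\{1,\dots,\ell\}$. For $S\in[\ell]^s$ and $U\in[\ell]^m$, define
$$A_{S,U}=\cos\Big(2\pi\sum_{i\le s}y_{i,S_i}\Big)\,\sin\Big(\frac1s\sum_{i\le m}(2z_{i,U_i}-1)\Big).$$
Then $\nu A_{S,U}=0$ and $\|A_{S,U}\|_*\le(1+2\pi s+2s)^2\le100s^2$.

Write $\operatorname{sinc}t=\sin t/t$. If $U$ and $U'$ agree in $j$ places, the product-to-sum formulas give
$$\langle A_{S,U},A_{S',U'}\rangle=\tfrac14\,\mathbb 1\{S=S'\}\operatorname{sinc}(1/s)^{2(m-j)}\big(1-\operatorname{sinc}(2/s)^j\big).$$
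On $[0,2]$ we have $1-t^2/6\le\operatorname{sinc}t\le e^{-t^2/6}$. Hence
$$0\le\langle A_{S,U},A_{S',U'}\rangle\le\mathbb 1\{S=S'\}\frac j{6m},\qquad\nu A_{S,U}^2\ge\frac19.\tag{A.7}$$

*The prior.* Set
$$\beta_0=\frac{\epsilon_M}{100s^2},\qquad\beta_1=s\sqrt{\frac{\log d}n},\qquad K=\lceil\beta_0/\beta_1\rceil,\qquad\beta=\beta_0/K.$$
Then $\frac12(\beta_0\wedge\beta_1)\le\beta\le\beta_1$ and $K^2\le4n\le\ell^s$.

Fix $K$ disjoint subsets of $[\ell]^s$, each of size $K$. Independently, draw $S_l$ uniformly from the $l$th subset and $U_l$ uniformly from $[\ell]^m$. Let
$$q=\beta\sum_{l\le K}A_{S_l,U_l},\qquad\mu=(1+q)\nu,\qquad\mu_0=\nu.$$
By Lemma 3(i) and (A.7), the pair $(\mu,\nu)$ lies in $\mathcal P_d(M)$ and
$$\mathsf D(\mu,\nu)\gtrsim K\beta^2=\beta_0\beta\gtrsim_Ms^{-4}\wedge(\gamma/s).$$
The right side is $\gtrsim1\wedge(\gamma/s)$. Indeed, $s\lesssim1$ if $d\ge n$, while $s^3\gamma\lesssim(\log n)^2/\sqrt n\lesssim1$ if $d<n$.

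*Indistinguishability.* Let $q'$ be an independent copy of $q$, and let $j\sim\operatorname{Bin}(m,1/\ell)$. Since $n\beta^2\le m\log d$, (A.7) gives
$$1+\chi^2\big(\mathbb E\mu^{\otimes n}\|\nu^{\otimes n}\big)=\mathbb E(1+\langle q,q'\rangle)^n\le\Big(1+\frac{\mathbb Ed^{j/6}-1}K\Big)^K\le\exp\big(\mathbb Ed^{j/6}-1\big).$$
Finally, $\mathbb Ed^{j/6}\le\exp(md^{1/6}/\ell)\le\exp(d^{-1/3}\log d)$. So the $\chi^2$ divergence is at most $1$ for large $d$, and Le Cam's bound applies. ∎

#### A.3.3 Proof of Theorem 5

Take expectations in (A.5), and use $\mathbb E\mathsf L_n=0$, (A.4), (A.6) and Proposition 2(i). This gives
$$\mathcal R(k,n,d)\ge c_M\mathcal A(k,d)-C_M\gamma.\tag{A.8}$$
All the upper bounds in the theorem follow from (4.1).

**Parts (i) and (ii).** For (i), combine (A.8), Proposition 1(i), and $\mathcal R\ge\mathcal R^\star\gtrsim_Mn^{-1/2}\asymp_d\gamma$.

For (ii), Theorem 4 gives $\mathcal R\gtrsim_M1\wedge\gamma$. If $d\ge C_Mk$, combine this with (A.8) and Proposition 1(ii). Otherwise $1/k\lesssim_M1/d\lesssim\gamma$, and there is nothing more to prove.

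**Part (iii).** Theorem 4 covers bounded $n$ and the case $d\ge\sqrt n$. So assume that $d<\sqrt n$ and that $n$ is large in terms of $M$. Put $p=8\lceil\log n\rceil$, so that $p\le d$ and $\gamma\le\sqrt{p/n}$.

If $k\le\sqrt n/p^7$, Proposition 1(iii) gives $\mathcal A(k,d)\gtrsim_Mp/\sqrt n$, and (A.8) proves the claim. From now on $k>\sqrt n/p^7$. Set
$$t=\lceil\sqrt p\rceil,\quad H=(2p+1)^{2t},\quad m=\lceil8H^2\log(4n)\rceil,\quad\ell=\lfloor\sqrt d\rfloor,\quad K=\lceil\sqrt n/m\rceil.$$
Then $\log m\asymp\sqrt{\log n}\,\log\log n$. Thus $m=n^{o(1)}$, and $m$ exceeds any fixed power of $p$. The hypothesis on $d$ gives $H+m\ell\le d$.

*Step 1: the distribution.* Let $y\in\{\pm1\}^{2p}$ and $z\in\{\pm1\}^{m\times\ell}$ be independent and uniform. Call *features* the entries of $z$ and the nonconstant multilinear monomials in $y$ of degree at most $2t$. There are at most $H+m\ell$ features.

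Let $x\in\mathcal X$ list the values $(1+\zeta)/2$ over all features $\zeta$, padded with zeros. Let $\mu=\nu$ be the law of $x$, so that $f=0$ and $\mathsf D=0$. Any combination of $1$ and the features with coefficient $\ell^1$ norm at most $1/2$ has the form $w\cdot x+b$ with $\|w\|_1\vee|b|\le1$.

*Step 2: orthogonal functions.* Group the coordinates of $y$ into $p$ pairs, and consider the sets that pick one coordinate from each pair. Since $K\le e^{p/8}$, the Varshamov–Gilbert bound gives such sets $S_1,\dots,S_K$ with pairwise intersections smaller than $3p/4$.

For one of these sets $S$, define
$$T=\sum_{i\in S}y_i,\qquad P(T)=(1-T^2/p^2)^{p/8},\qquad B_S=P(T)\prod_{i\in S}y_i.$$
The polynomial $P$ has degree $p/4$. So the Walsh expansion of $B_S$ involves only subsets of $S$ of size at least $3p/4$, and the $B_{S_l}$ are orthogonal. Also $|B_S|\le1$, and Bernoulli's inequality gives $\mathbb E|B_S|\ge7/8$.

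The function $B_S$ depends only on $T$. Since $P(T)\le e^{-T^2/(8p)}$, the sum of $P$ over the $p+1$ possible values of $T$ is $\lesssim\sqrt p$. Write $P=\int_0^1\mathbb 1\{P>\lambda\}\,d\lambda$. Split each level set according to the sign of $B_S$, and then into pieces with at most $t$ values. This gives
$$B_S=\sum_Ic_I\mathbb 1\{T\in I\},\qquad|I|\le t,\qquad\sum_I|c_I|\le\int_0^1\Big(2+\frac{\#\{P>\lambda\}}t\Big)d\lambda\lesssim1,$$
with $O(p^2)$ terms.

*Step 3: realization by ReLU neurons.* Let
$$W_I=\frac1H\Big(\frac12-\prod_{i\in I}(T-i)^2\Big).$$
This is a combination of $1$ and the features with coefficient norm at most $1$. It equals $1/(2H)$ when $T\in I$, and it is at most $-1/(2H)$ otherwise.

For $U\in[\ell]^m$, put $v_U=m^{-1}\sum_{i\le m}z_{i,U_i}$ and
$$G_{S,U}=4\sum_Ic_I\Big[\phi\Big(\frac{W_I+v_U}4\Big)-\phi\Big(\frac{W_I}4\Big)\Big].$$
This network has $O(p^2)$ admissible neurons, with total outer weight at most a universal $C_1$. It equals $B_Sv_U$ outside the event $E_U=\{|v_U|>1/(2H)\}$. By Hoeffding's inequality,
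$$|G_{S,U}-B_Sv_U|\lesssim\mathbb 1_{E_U},\qquad\nu(E_U)\le2e^{-m/(8H^2)}\le\frac1{2n}.\tag{A.9}$$

*Step 4: fitting the noise.* The maximum of $(\mu_n-\nu_n)(B_Sv_U)$ over $U$ splits over the $m$ rows of $z$. Absorb the signs of $B_S$, and the minus sign of $\nu_n$, into the entries of $z$. Then apply Jensen's inequality to the values $|B_S|$. With independent signs $\varepsilon_{i,u}$, we get
$$\mathbb E\max_U(\mu_n-\nu_n)(B_Sv_U)\ge\frac7{8n}\,\mathbb E\max_{u\le\ell}\sum_{i=1}^{2n}\varepsilon_{i,u}\gtrsim\gamma.$$
The last step is the standard bound $c\sqrt{n\log\ell}$ for the expected maximum of $\ell$ independent random walks, valid for $2\le\ell\le n$.

Let $N_U$ count the points of both samples that lie in $E_U$. By (A.9), $\mathbb Ee^{N_U}\le e^2$, so $\mathbb E\max_UN_U\le m\log\ell+2=n^{o(1)}$. Replacing $B_Sv_U$ by $G_{S,U}$ therefore costs only $n^{-1+o(1)}$, and
$$\mathbb E\max_U(\mu_n-\nu_n)G_{S,U}\gtrsim\gamma.\tag{A.10}$$

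*Step 5: the quadratic cost.* Let $U_l$ attain the maximum in (A.10) for $S=S_l$. For a small $\epsilon>0$, put
$$g=\frac\epsilon K\sum_{l\le K}G_{S_l,U_l}.$$
This network has $O(Kp^2)=o(\sqrt n/p^7)$ neurons. By Lemma 1(ii), $g\in\mathcal G_k(C_1\epsilon)\subset\mathcal G_k(M)$.

For every choice of the $U_l$, the functions $B_{S_l}v_{U_l}$ are orthogonal in $L^2(\nu)$ and have squared norm at most $1/m$. Together with (A.9), this gives the deterministic bound
$$\nu g^2\lesssim\epsilon^2\Big(\frac1{Km}+\frac1n\Big)\lesssim\epsilon^2\gamma.$$
Squaring is $O(\epsilon)$-Lipschitz on the range of $\mathcal G_k(C_1\epsilon)$. Symmetrization, contraction and Proposition 2(i) thus give
$$\mathbb E\sup_{u\in\mathcal G_k(C_1\epsilon)}(\nu_n-\nu)u^2\lesssim\epsilon^2\gamma.$$

For small $\epsilon$ we have $|g|\le1/2$, so $\bar g=g$ and $h(g)\le g+2g^2$. Consequently,
$$\mathcal R(k,n,d)\ge\mathbb E\hat{\mathsf D}_{\mathcal G_k(M)}\ge\mathbb E(\mu_n-\nu_n)g-2\,\mathbb E\nu_ng^2\ge(c\epsilon-C\epsilon^2)\gamma.$$
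Choosing $\epsilon$ small in terms of $M$ completes the proof. ∎
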